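# Supersymmetric Baxter–Belavin $R$-matrices in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two families of elliptic $R$-matrices on $\mathbb C^{n|n}$ for every $n$. The first quantizes all elliptic classical $r$-matrices of ${\rm psl}(n|n)$, $n\ge3$, in the sense of Belavin and Drinfeld. The second is an elliptic deformation of Nazarov's queer $R$-matrix. Both satisfy Yamane's twisted Yang–Baxter equation, in which a central element shifts a parameter. We prove that the shift cannot be removed on the vector representation. It cancels on the adjoint representation, where we obtain solutions of the ordinary Yang–Baxter equation.

## I. INTRODUCTION

The elliptic solutions of the Yang–Baxter equation (YBE) found by Baxter$^1$ and Belavin$^2$ quantize the elliptic classical $r$-matrices of ${\rm sl}(n)$.$^3$ Leites and Serganova$^4$ extended the classical theory to simple Lie superalgebras in 1984. This raises the problem of finding the corresponding quantum $R$-matrices.

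Trigonometric $R$-matrices$^5$ and elliptic face models$^6$ for ${\rm sl}(m|n)$ have long been known. Zhang and Gould$^7$ proposed a vertex-type twist for ${\rm sl}(n|n)$ in the form of an infinite product. As far as we know, closed elliptic formulas of vertex type exist only for the smallest superspaces, the latest step being a construction on $\mathbb C^{2|2}$.$^8$ In arbitrary rank, Matushko and Zotov$^9$ gave a trigonometric graded solution of the associative YBE. The queer series has a similar gap. Its rational $R$-matrix is due to Nazarov$^{10}$ and its trigonometric one to Chen and Guay,$^{11}$ and we know of no elliptic one in arbitrary rank.

We solve both problems using an idea of Yamane.$^{12}$ From a central extension of $U_q{\rm sl}(2|2)^{(1)}$ he obtained $R$-matrices with an extra parameter $\xi$, which satisfy
$$
\check R_{12}(v,w;\xi)\,\check R_{23}(u,w;\xi')\,\check R_{12}(u,v;\xi)
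=\check R_{23}(u,v;\xi')\,\check R_{12}(u,w;\xi)\,\check R_{23}(v,w;\xi').\tag{1}
$$
The shift $\xi\mapsto\xi'$ comes from the center. It is therefore the same for all states, unlike the shift in a face model. In our setting $V=\mathbb C^{n|n}$ is a module over the central extension ${\rm sl}(n|n)$ of ${\rm psl}(n|n)$, and the elliptic $r$-matrices of ${\rm psl}(n|n)$ have a modulus $\lambda$. We let the center shift $\lambda$. The results are these.

1. There are explicit elliptic solutions $R^{\rm gl}$ and $R^{\rm q}$ of (1) on $V$ (Theorems 1 and 2).
2. For $n\ge3$, the matrices $R^{\rm gl}$ quantize every elliptic $r$-matrix of ${\rm psl}(n|n)$. For $m\ne n$ and $\max(m,n)\ge3$, the algebra ${\rm sl}(m|n)$ has none to quantize (Theorem 3).
3. No solution of the ordinary YBE on $V$ has either of the two classical limits (Theorem 4).
4. Both limits have elliptic quantizations satisfying the ordinary YBE on $V\otimes V^*$ (Theorem 5).

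We do not claim that our families exhaust the elliptic solutions for ${\rm psl}(2|2)$. We do not treat ${\rm sl}(2|1)$ or superalgebras outside type A.

Several of our tools are known. Lemma 2 combines the $R$-operator of Shibukawa and Ueno$^{13}$ with Polishchuk's associative YBE,$^{14}$ written as relations of Fomin–Kirillov type.$^{15}$ The matrix $R^{\rm gl}$ is a graded analogue of the dynamical $R$-matrices of Refs. 16 and 17, whose shifts do depend on the states. The classification in Theorem 3 belongs to the classical theory,$^{3,4}$ and we include its proof to show that no case is missed.

Section II gives an operator solution of the YBE, and Section III derives the two $R$-matrices from it. Section IV studies their classical limits. Section V treats the adjoint representation.

## II. AN OPERATOR SOLUTION OF THE YBE

Let $\Gamma=\mathbb Z+\tau\mathbb Z$. Let $\vartheta$ be its odd theta function and $\wp$ its Weierstrass function. Put
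$$
\phi(x,y):=\frac{\vartheta'(0)\,\vartheta(x+y)}{\vartheta(x)\,\vartheta(y)},\qquad E:=\frac{\vartheta'}{\vartheta}.
$$
Recall that $\phi(x,y)\phi(x,-y)=\wp(x)-\wp(y)$.

Fix a primitive $n$-th root of unity $\varepsilon$. On the basis $e_k$ ($k\in\mathbb Z/n$) of $\mathbb C^n$ define
$$
Xe_k=\varepsilon^ke_k,\qquad Ye_k=e_{k+1},\qquad he_k=e_{-k}.
$$
For $\alpha\in(\mathbb Z/n)^2$ put $T_\alpha:=X^{\alpha_1}Y^{\alpha_2}$ and
$$
\varphi_\alpha(x,y):=e^{2\pi i\alpha_2y/n}\,\phi\Big(\frac{x+\alpha_1+\alpha_2\tau}{n},\,y\Big).
$$
Under $y\mapsto y+1$ and $y\mapsto y+\tau$, the function $\varphi_\alpha$ is multiplied respectively by
$$
e^{2\pi i\alpha_2/n}\quad\text{and}\quad e^{-2\pi i(x+\alpha_1)/n}.\tag{2}
$$
Belavin's matrix is
$$
\rho(x,y):=\frac1n\sum_\alpha\varphi_\alpha(x,y)\,T_\alpha\otimes T_\alpha^{-1}.
$$
Its poles lie at $x\in\Gamma$ and at $y\in\Gamma$. Its residue at $x=0$ is $1$, and its residue at $y=0$ is the flip $P$. The following known identities are proved in the Appendix.

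*Lemma 1:*

*(a) $\rho_{21}(-x,-y)=h_1h_2\,\rho(-x,-y)\,h_1h_2=-\rho(x,y)$.*

*(b) $\rho_{12}(x,y)\rho_{23}(x',y')=\rho_{13}(x',y+y')\rho_{12}(x-x',y)+\rho_{23}(x'-x,y')\rho_{13}(x,y+y')$.*

*(c) $\rho_{12}(x,y)\rho_{21}(x,-y)=\wp(x)-\wp(y)$.*

*(d) $\rho(x,y)$ commutes with $h_2\,\rho(x',y')\,h_2$.*

Let $U$ be a superspace and $\mathcal P$ the graded flip of $U\otimes U$. Subscripts indicate tensor factors, with the usual sign rule. Let $r(x,x';y,y')$ be a meromorphic function whose values are even operators on $U\otimes U$. On $U^{\otimes3}$-valued functions of $(x_1,x_2,x_3)$ define
$$
D_{ij}:=r_{ij}(x_i,x_j;y_i,y_j)\,s_{ij},
$$
where $s_{ij}$ exchanges the variables $x_i$ and $x_j$. We call $r$ *associative* if there are symmetric scalar functions $f$ and $g$ such that, for all distinct $i,j,l$,
$$
D_{ji}=-D_{ij},\qquad D_{ij}D_{jl}=D_{il}D_{ij}+D_{jl}D_{il},\qquad D_{ij}^2=g(y_i,y_j)-f(x_i,x_j).\tag{3}
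$$
For example, $\rho(x-x',y-y')$ is associative, with $f=\wp(x-x')$ and $g=\wp(y-y')$. To see this, move the $s_{ij}$ to the right and use $s_{12}s_{23}=s_{13}s_{12}=s_{23}s_{13}$. Then (3) follows from Lemma 1(a)–(c), with $x=x_1-x_2$ and $x'=x_1-x_3$.

Let $r$ be associative. Let $Z\subset\mathbb C$ be a finite set such that $r(x,x';\cdot,\cdot)$ and $f(x,x')$ are defined for all distinct $x,x'\in Z$. Choose $\kappa\in\mathbb C$ and a scalar function $\psi$ on these pairs such that
$$
\psi(x,x')\,\psi(x',x)=\kappa-f(x,x').\tag{4}
$$
Let $\mathcal F$ be the space of $U^{\otimes3}$-valued functions on triples $\mathbf x$ of distinct elements of $Z$. For $j=1,2$ define an operator on $\mathcal F$ by
$$
(\check{\mathcal R}_j(u,v)F)(\mathbf x):=\mathcal P_{j,j+1}\Big(r_{j,j+1}(x_{j+1},x_j;u,v)F(\mathbf x)+\psi(x_{j+1},x_j)F(s_{j,j+1}\mathbf x)\Big).\tag{5}
$$

*Lemma 2: We have $\check{\mathcal R}_j(v,u)\check{\mathcal R}_j(u,v)=\kappa-g(u,v)$ and*
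$$
\check{\mathcal R}_1(v,w)\check{\mathcal R}_2(u,w)\check{\mathcal R}_1(u,v)=\check{\mathcal R}_2(u,v)\check{\mathcal R}_1(u,w)\check{\mathcal R}_2(v,w).
$$

*Proof:* Let $(y_1,y_2,y_3)=(u,v,w)$. Write $\psi_{ij}=\psi(x_i,x_j)$, $f_{ij}=f(x_i,x_j)$ and $\mathcal R_{ij}=D_{ij}+\psi_{ij}$. The operator (5) is $\mathcal R$ followed by the total flip $\mathcal Ps$. So we must prove
$$
\mathcal R_{21}\mathcal R_{12}=\kappa-g(u,v),\qquad \mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12}.
$$
The first identity follows from (3), (4) and $D_{12}\psi_{12}=\psi_{21}D_{12}$.

Put $a=D_{12}$, $b=D_{23}$ and $d=D_{13}$. By (3), $ab=da+bd$ and $ba=db+ad$. Hence $adb=aba-a^2d$ and $bda=aba-da^2$, which gives
$$
adb-bda=da^2-a^2d=(f_{12}-f_{23})\,d.
$$
Moving the scalar functions to the left, we find
$$
\begin{aligned}
\mathcal R_{12}\mathcal R_{13}\mathcal R_{23}&=adb+\psi_{12}(ad+db)+\psi_{23}\,ab+\psi_{12}\psi_{21}\,d+S,\\
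\mathcal R_{23}\mathcal R_{13}\mathcal R_{12}&=bda+\psi_{23}(bd+da)+\psi_{12}\,ba+\psi_{23}\psi_{32}\,d+S,
\end{aligned}
$$
where $S=\psi_{13}(\psi_{23}a+\psi_{12}b+\psi_{12}\psi_{23})$. The quadratic terms agree. The difference of the two lines is therefore
$$
(f_{12}+\psi_{12}\psi_{21}-f_{23}-\psi_{23}\psi_{32})\,d,
$$
which vanishes by (4). $\Box$

## III. $R$-MATRICES FOR THE VECTOR REPRESENTATION

Let $V=\mathbb C^n\otimes\mathbb C^{1|1}=V_+\oplus V_-$, with $V_+$ even and $V_-$ odd. Let $B$ be $\pm1$ on $V_\pm$. Let $\Pi_{++}$, $\Pi_{+-}$, $\Pi_{-+}$, $\Pi_{--}$ be the projections onto the four blocks of $V\otimes V$. The graded flip of $V\otimes V$ is $\mathcal P=Pp$, where $p$ is the graded flip of the two factors $\mathbb C^{1|1}$. Let $\gamma$ exchange the two basis vectors of $\mathbb C^{1|1}$, and put $J:=h\otimes\gamma$. This is an odd involution of $V$.

For $\xi=(\hbar,\lambda)$ with $\hbar,\lambda\notin\Gamma$, put
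$$
R^0(y):=\big(\rho(\hbar,y)\Pi_{++}+\rho(-\hbar,y)\Pi_{--}+\rho(\lambda,y)\Pi_{+-}+\rho(-\lambda,y)\Pi_{-+}\big)\,p.
$$
Our two $R$-matrices are
$$
R^{\rm gl}(u,v;\xi):=R^0(u-v)+\phi(\hbar,\lambda)\,\Pi_{+-}+\phi(\hbar,-\lambda)\,\Pi_{-+},\tag{6}
$$
$$
R^{\rm q}(u,v;\xi):=R^0(u-v)+J_2\,R^0(u+v)\,J_2.\tag{7}
$$
Both have residue $\mathcal P$ at $u=v$. We write $\check R=\mathcal PR$.

***Theorem 1:*** *The matrix $\check R^{\rm gl}$ satisfies (1) with $\xi'=(\hbar,\lambda+\hbar)$. Moreover*
$$
\check R^{\rm gl}(v,u;\xi)\,\check R^{\rm gl}(u,v;\xi)=\wp(\hbar)-\wp(u-v).
$$

*Proof:* By continuity we may take $\xi$ generic. Apply Lemma 2 with $U=\mathbb C^n$, $r=\rho(x-x',y-y')$, $\kappa=\wp(\hbar)$ and
$$
Z=\{0,\ \hbar,\ 2\hbar\}\cup\{-\lambda,\ -\lambda-\hbar,\ -\lambda-2\hbar\}.
$$
Put $\psi(x,x')=0$ if $x-x'=\pm\hbar$, and $\psi(x,x')=\phi(\hbar,x-x')$ otherwise. Then (4) holds.

To a word $\mathbf w\in\{+,-\}^3$ attach a triple $\mathbf x(\mathbf w)$ as follows. Replace its successive letters $+$ by $0,\hbar,2\hbar$, and its successive letters $-$ by $-\lambda,-\lambda-\hbar,-\lambda-2\hbar$. Put $\lambda_j=\lambda+(j-1)\hbar$. Then
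$$
x_{j+1}-x_j=\hbar,\ -\hbar,\ -\lambda_j,\ \lambda_j\qquad\text{for}\qquad w_jw_{j+1}=++,\ --,\ +-,\ -+,\tag{8}
$$
whatever the preceding letters are.

If $w_j=w_{j+1}$, the second term of (5) vanishes at $\mathbf x(\mathbf w)$. Otherwise $s_{j,j+1}\mathbf x(\mathbf w)=\mathbf x(s_{j,j+1}\mathbf w)$. So the operators (5) descend through the surjection $\mathcal F\to V^{\otimes3}$ given by restriction to these eight triples.

From (6), with $y=u-v$,
$$
\begin{aligned}
\check R^{\rm gl}={}&P\big(\rho(\hbar,y)\Pi_{++}+\rho(-\hbar,y)\Pi_{--}+\rho(-\lambda,y)\Pi_{+-}+\rho(\lambda,y)\Pi_{-+}\big)\\
&+P\big(\phi(\hbar,-\lambda)\Pi_{+-}+\phi(\hbar,\lambda)\Pi_{-+}\big)\,p.
\end{aligned}
$$
Comparing with (5) and (8), we see that $\check{\mathcal R}_j(u,v)$ descends to $\check R^{\rm gl}_{j,j+1}(u,v;\hbar,\lambda_j)$. Lemma 2 now gives both claims. $\Box$

*Lemma 3: The function $r(x,x';y,y'):=R^{\rm q}(y,y';x-x',x+x')$ is associative, with*
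$$
f=\wp(x-x')+\wp(x+x'),\qquad g=\wp(y-y')+\wp(y+y').
$$

*Proof:* Put $\hat x_i:=B_ix_i$ and $\sigma_{ij}:=p_{ij}s_{ij}$. The first term of (7) contributes to $D_{ij}$ the operator
$$
\hat D_{ij}:=\rho_{ij}(\hat x_i-\hat x_j,\,y_i-y_j)\,\sigma_{ij},
$$
where $\rho$ is evaluated on each joint eigenspace of the $B_i$. The $\sigma_{ij}$ represent the symmetric group, permute the commuting operators $\hat x_i$, and commute with all matrices acting on the factors $\mathbb C^n$. So the computation following (3) shows that the $\hat D_{ij}$ satisfy the first two relations of (3), and that
$$
\hat D_{ij}^2=\wp(y_i-y_j)-\wp(\hat x_i-\hat x_j).\tag{9}
$$

Let $\iota_j$ be conjugation by $J_j$ combined with the substitution $y_j\mapsto-y_j$. The $\iota_j$ are commuting involutive automorphisms, and $D_{ij}=(1+\iota_j)\hat D_{ij}$. If $l\ne i,j$, then $\iota_l$ fixes $\hat D_{ij}$.

The product $\iota_i\iota_j$ also fixes $\hat D_{ij}$. Indeed, it changes the sign of the factor $\rho_{ij}$, by Lemma 1(a). It changes the sign of $\sigma_{ij}$ as well, because $\gamma_i\gamma_j=-\gamma_j\gamma_i$. Hence $\iota_i\hat D_{ij}=\iota_j\hat D_{ij}$, and so $D_{ji}=-D_{ij}$.

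Summing over the group of order $8$ generated by the $\iota_j$, we get
$$
\sum_\iota\iota(\hat D_{ij}\hat D_{jl})=2D_{ij}D_{jl}.
$$
The same holds for the other two products in the second relation of (3). So that relation passes from $\hat D$ to $D$.

It remains to compute $D_{12}^2$. We have
$$
\iota_2\hat D_{12}=h_2\,\rho(\hat x_1+\hat x_2,\,y_1+y_2)\,h_2\ \bar\sigma,\qquad \bar\sigma:=\gamma_2\sigma_{12}\gamma_2.
$$
Here $\sigma_{12}$ commutes with $\hat x_1+\hat x_2$, and $\bar\sigma$ commutes with $\hat x_1-\hat x_2$. Also $\sigma_{12}\bar\sigma=\gamma_1\gamma_2=-\bar\sigma\sigma_{12}$. By Lemma 1(d), the operators $\hat D_{12}$ and $\iota_2\hat D_{12}$ therefore anticommute. From (9) we obtain
$$
D_{12}^2=g(y_1,y_2)-\wp(\hat x_1-\hat x_2)-\wp(\hat x_1+\hat x_2).
$$
Since $\wp$ is even, this equals $g(y_1,y_2)-f(x_1,x_2)$ on every block. $\Box$

***Theorem 2:*** *Let $\xi=(\hbar,\lambda)$ and $\xi'=(\hbar',\lambda')$ satisfy*
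$$
\lambda'=\lambda+\hbar+\hbar',\qquad \wp(\hbar')+\wp(\lambda')=\wp(\hbar)+\wp(\lambda).\tag{10}
$$
*Assume that none of $\hbar,\lambda,\hbar',\lambda',\hbar+\hbar',\lambda+\hbar'$ lies in $\Gamma$. Then $\check R^{\rm q}$ satisfies (1). Moreover*
$$
\check R^{\rm q}(v,u;\xi)\,\check R^{\rm q}(u,v;\xi)=\wp(\hbar)+\wp(\lambda)-\wp(u-v)-\wp(u+v).
$$

*Proof:* Put $x_1=(\lambda-\hbar)/2$, $x_2=x_1+\hbar$ and $x_3=x_2+\hbar'$. By assumption, $x_i\pm x_j\notin\Gamma$ for $i\neq j$. Apply Lemma 2 to the function $r$ of Lemma 3, with $Z=\{x_1,x_2,x_3\}$ and $\kappa=\wp(\hbar)+\wp(\lambda)$.

By (10), $f(x_1,x_2)=f(x_2,x_3)=\kappa$. So (4) holds if we put $\psi(x_1,x_3)=1$, $\psi(x_3,x_1)=\kappa-f(x_1,x_3)$, and $\psi=0$ on the other pairs. Evaluation at $(x_1,x_2,x_3)$ then takes $\check{\mathcal R}_1$ to $\check R^{\rm q}_{12}(\xi)$ and $\check{\mathcal R}_2$ to $\check R^{\rm q}_{23}(\xi')$. $\Box$

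*Remark:* (1) Let $\lambda\notin\Gamma$ and put $\hbar'=t\hbar$. After multiplication by $\hbar^2$, the second equation of (10) reads $t^{-2}-1+O(\hbar^3)=0$. By the implicit function theorem it has a holomorphic solution with
$$
\hbar'=\hbar+O(\hbar^4),\qquad\lambda'=\lambda+2\hbar+O(\hbar^4).
$$
This solution meets the assumptions of Theorem 2 for small $\hbar\ne0$. We use it from now on.

(2) The residues of $\rho$ give
$$
\lim_{\delta\to0}\delta\,R^{\rm q}(\delta u,\delta v;\delta\hbar,\lambda)=\frac1\hbar+\frac{\mathcal P}{u-v}+\frac{\mathcal PJ_1J_2}{u+v}.
$$
Up to normalization this is Nazarov's $R$-matrix.$^{10}$

## IV. THE CLASSICAL LIMIT

Let $\mathfrak g={\rm sl}(m|n)$ if $m\ne n$, and $\mathfrak g={\rm psl}(n|n)$ if $m=n\ge2$. We regard $\mathfrak g$ as a subalgebra of ${\rm gl}(m|n)/\mathbb CI$. A bar denotes reduction modulo $I$ in each tensor factor. Thus $\Omega:=\overline{\mathcal P}$ is the Casimir tensor of $\mathfrak g$. Put
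$$
{\rm CYB}(\mathsf r):=[\mathsf r_{12},\mathsf r_{13}]+[\mathsf r_{12},\mathsf r_{23}]+[\mathsf r_{13},\mathsf r_{23}],
$$
where the three factors carry the parameters $u,v,w$. Let
$$
\rho^{\rm cl}(y):=\frac1n\sum_{\alpha\ne0}\varphi_\alpha(0,y)\,T_\alpha\otimes T_\alpha^{-1}.
$$

*Lemma 4: Each of (6) and (7) has an expansion $\hbar R=1+\hbar\,\mathsf r+O(\hbar^2)$. The reductions*
$$
\begin{aligned}
\bar{\mathsf r}^{\rm gl}(y)&=\rho^{\rm cl}(y)(\Pi_{++}-\Pi_{--})+\big(\rho(\lambda,y)\Pi_{+-}+\rho(-\lambda,y)\Pi_{-+}\big)\,p,\qquad y=u-v,\\
\bar{\mathsf r}^{\rm q}(u,v)&=\bar{\mathsf r}^{\rm gl}(u-v)+J_2\,\bar{\mathsf r}^{\rm gl}(u+v)\,J_2
\end{aligned}
$$
*lie in ${\rm psl}(n|n)^{\otimes2}$. With $k=1$ for (6) and $k=2$ for (7), we have*
$$
{\rm CYB}(\mathsf r)+k\,\partial_\lambda(\mathsf r_{12}-\mathsf r_{13}+\mathsf r_{23})=0.\tag{11}
$$
*In particular ${\rm CYB}(\bar{\mathsf r})=0$.*

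*Proof:* We have
$$
\rho(x,y)=x^{-1}+n^{-1}E(y)+\rho^{\rm cl}(y)+O(x),\qquad \phi(\hbar,\pm\lambda)=\hbar^{-1}\pm E(\lambda)+O(\hbar),
$$
and $p=\pm1$ on $V_\pm\otimes V_\pm$. This gives the expansions. The terms containing $E$ are multiples of $B_1+B_2$ or $B_1-B_2$, so they disappear on reduction. The remaining terms have supertrace zero in each factor.

Equation (1) is equivalent to
$$
R_{23}(\xi)R_{13}(\xi')R_{12}(\xi)=R_{12}(\xi')R_{13}(\xi)R_{23}(\xi').
$$
Multiply it by $\hbar^3$ and take the coefficient of $\hbar^2$. This gives (11). Each derivative term in (11) has $I$ in one factor, which proves the last claim. $\Box$

Following Ref. 3, we call a meromorphic solution $\mathsf s(u-v)\in\mathfrak g\otimes\mathfrak g$ of ${\rm CYB}(\mathsf s)=0$ an *elliptic $r$-matrix* if it has the following properties. Its poles are simple and lie in $\Gamma$, its residue at $0$ is $\Omega$, and
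$$
\mathsf s(y+1)=(A_1\otimes1)\,\mathsf s(y),\qquad \mathsf s(y+\tau)=(A_2\otimes1)\,\mathsf s(y)
$$
for automorphisms $A_1,A_2$ of $\mathfrak g$ preserving the invariant form.

***Theorem 3:*** *Let $m,n\ge1$ and $\max(m,n)\ge3$, and let $\mathsf s$ be an elliptic $r$-matrix of $\mathfrak g$. Then $m=n$. Moreover there are a primitive root $\varepsilon$, a point $\lambda\notin\Gamma$ and an even invertible matrix function $G(u)=G_0e^{tuB}$ such that $\mathsf s$ is the reduced classical limit of*
$$
(G(u)\otimes G(v))\,R^{\rm gl}(u,v;\xi)\,(G(u)\otimes G(v))^{-1}.
$$
*This matrix again gives a solution of (1).*

*Proof:* The residue at $1+\tau$ shows that $A_1$ and $A_2$ commute. They have no common fixed vector. Indeed, pairing such a vector with the first factor of $\mathsf s$ would give an elliptic function with a single simple pole.

They also preserve each simple ideal of the even part. For $m\ne n$ these ideals are not isomorphic, and for $m=n$ the form has opposite signs on them.

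We use the following result (Ref. 3, §5). Two commuting automorphisms of ${\rm sl}(N)$ without a common fixed vector are conjugations by matrices whose group commutator is a primitive $N$-th root of unity. So the $A_i$ are inner on each simple ideal. Since $\max(m,n)\ge3$, they preserve both irreducible summands of the odd part.

If $m\ne n$, the $A_i$ therefore fix the central element of the even part that acts by $\pm1$ on these summands. This is impossible, so $m=n$.

By Schur's lemma, $A_i={\rm Ad}\,{\rm diag}(g_i^+,g_i^-)$. Since $A_1$ and $A_2$ commute on the odd part, the pairs $(g_1^+,g_2^+)$ and $(g_1^-,g_2^-)$ have the same commutator, say $e^{2\pi il/n}$. Choose $\varepsilon$ with $\varepsilon^l=e^{2\pi i/n}$. Then $(X^l,Y^l)$ has this commutator too, and such a pair is unique up to conjugation and scalars. After a constant conjugation we may thus assume, for some $t,\lambda\in\mathbb C$, that
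$$
A_1={\rm Ad}\big(X^le^{tB}\big),\qquad A_2={\rm Ad}\big(Y^le^{(t\tau-\pi i\lambda/n)B}\big).
$$

The matrices $T_\alpha$ placed in the four blocks, with $\alpha\ne0$ in the diagonal blocks, form a joint eigenbasis of $\mathfrak g$. Expand the first factor of $\mathsf s$ in this basis. By (2), the coefficients have the same multipliers as $\varphi_\alpha(0,y)$ in the even blocks, and as $e^{\pm2ty}\varphi_\alpha(\pm\lambda,y)$ in the odd blocks.

Each coefficient is a vector-valued section of a line bundle of degree zero, with exactly one simple pole. So all these bundles are nontrivial, which forces $\lambda\notin\Gamma$. Each coefficient is then determined by its residue. Hence $\mathsf s(u-v)$ is the conjugate of $\bar{\mathsf r}^{\rm gl}(u-v)$ by $e^{tuB}\otimes e^{tvB}$.

Finally, conjugating $R$ by $G(u)\otimes G(v)$ preserves (1), since $G$ does not depend on $\xi$. $\Box$

The next theorem shows that the shift in (1) is necessary.

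***Theorem 4:*** *Let $\lambda\notin\Gamma$, and let $\bar{\mathsf r}$ be $\bar{\mathsf r}^{\rm gl}$ or $\bar{\mathsf r}^{\rm q}$. No even meromorphic function $\tilde{\mathsf r}(u,v)\in{\rm gl}(n|n)^{\otimes2}$, defined for $u,v$ in a disc, has reduction $\bar{\mathsf r}$ and satisfies ${\rm CYB}(\tilde{\mathsf r})=0$. Consequently $\bar{\mathsf r}$ has no quantization on $V$ satisfying the ordinary YBE, even as a formal series in $\hbar$.*

*Proof:* Suppose that $\tilde{\mathsf r}$ exists. Write
$$
\tilde{\mathsf r}=\mathsf r+I\otimes\mu(u,v)+\nu(u,v)\otimes I
$$
with $\mu$ and $\nu$ even. Reduce ${\rm CYB}(\tilde{\mathsf r})=0$ modulo $I$ in the second and third factors. By (11), we get
$$
k\,\partial_\lambda\bar{\mathsf r}(v,w)=[\mu(u,v)\otimes1+1\otimes\mu(u,w),\ \bar{\mathsf r}(v,w)].
$$

Take the component in ${\rm Hom}(V_-,V_+)\otimes{\rm Hom}(V_+,V_-)$. In both cases this component of $\bar{\mathsf r}$ is $\rho(\lambda,v-w)$, up to a fixed sign. Either partial trace of $\rho(\lambda,y)$ is $\phi(\lambda/n,y)$ times the identity. Applying ${\rm tr}\otimes{\rm tr}$ and dividing by $\phi(\lambda/n,v-w)$, we obtain
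$$
k\big(E(\lambda/n+v-w)-E(\lambda/n)\big)={\rm str}\,\mu(u,v)-{\rm str}\,\mu(u,w).
$$
Applying $\partial_v\partial_w$ gives $E''=0$ identically, which is false. $\Box$

## V. $R$-MATRICES FOR THE ADJOINT REPRESENTATION

The center acts by zero on $W=V\otimes V^*\cong{\rm gl}(n|n)$, so $W$ is a ${\rm psl}(n|n)$-module. We show that the shift cancels on $W$. The argument is the usual extension of a Yang–Baxter operator to dual objects,$^{18}$ carried out in a category that records the shift.

***Theorem 5:*** *For each of (6) and (7) there is an operator $R_W(u,v;\xi)$ on $W\otimes W$ such that $\mathcal PR_W$ satisfies the ordinary YBE, that is, (1) with $\xi'=\xi$, and*
$$
R_W=1+\hbar\,\bar{\mathsf r}\,|_{W\otimes W}+O(\hbar^2).
$$
*Up to a scalar factor, its entries are rational functions of the entries of $R$ at finitely many shifts of $\xi$.*

*Proof:* Let $\mathcal K$ be the ring of power series in $\hbar$ whose coefficients are meromorphic in $\lambda,u,v,w$. The substitution $\xi\mapsto\xi'$ is an automorphism $\mathsf T$ of $\mathcal K$.

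Define a monoidal category as follows. Its objects are pairs $(U,l)$, where $U$ is a finite dimensional superspace and $l\in\mathbb Z$. Morphisms exist only between objects with equal $l$, and are even linear maps with coefficients in $\mathcal K$. The tensor product adds the integers. For morphisms $F$ and $F'$, with $F$ defined on $(U,l)$, it is $F\otimes\mathsf T^lF'$. The object $L=(U,l)$ has the dual $L^*=(U^*,-l)$, with the usual maps ${\rm ev}:L^*\otimes L\to1$ and ${\rm coev}:1\to L\otimes L^*$.

Let $N(u,v)=\hbar^{-1}(1+O(\hbar^2))$ be the square root of the scalar $\check R(v,u)\check R(u,v)$ computed in Theorem 1 or 2. It is symmetric in $u,v$ and fixed by $\mathsf T$. Take three copies $V_u,V_v,V_w$ of $(V,1)$. Put
$$
e_{V_u,V_v}:=\check R(u,v)/N(u,v),
$$
and likewise for the other pairs. Then $e_{L',L}=e_{L,L'}^{-1}$, and (1) says that these morphisms satisfy the YBE in our category. Because of the inversion property, the YBE for one ordering of three objects implies it for all orderings.

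We claim that any one object $L$ of the three may be replaced by its dual. Extend $e_{M,L}$ multiplicatively to tensor products $M$ of the other two objects $L',L''$. Define
$$
e_{L^*,M}:=({\rm ev}\otimes1\otimes1)(1\otimes e_{M,L}\otimes1)(1\otimes1\otimes{\rm coev}),\qquad e_{M,L^*}:=e_{L^*,M}^{-1}.\tag{12}
$$
The inverse exists because $e_{L^*,M}$ is the graded flip at $\hbar=0$.

The YBE says that $e_{M,L}$ is natural with respect to the morphism $e_{L',L''}$. By (12), $e_{L^*,M}$ is natural with respect to it as well. By the duality identities, $e_{L^*,M}$ is multiplicative in $M$. These two facts are the YBE for $L^*,L',L''$, and the claim follows.

The replacement can be repeated, and the order does not matter. Indeed, dualizing $L$ and then $L'$ makes $e_{L'^*,L^*}$ the transpose of $e_{L',L}$. The other order makes $e_{L^*,L'^*}$ the transpose of $e_{L,L'}$, and these two transposes are mutually inverse. So the YBE holds for all eight choices of $V$ or $V^*$ at the parameters $u,v,w$.

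It follows that the YBE holds for the objects $V_u\otimes V_u^*$, with the morphism
$$
\mathcal PR_W:=(1\otimes e_{V_u,V_v^*}\otimes1)\,(e_{V_u,V_v}\otimes e_{V_u^*,V_v^*})\,(1\otimes e_{V_u^*,V_v}\otimes1).\tag{13}
$$
These objects have $l=0$, so tensor products of their morphisms involve no shift. Hence this is the ordinary YBE.

By Lemma 4 and (12), each of the four morphisms $e$ in (13) is $\mathcal P(1+\hbar\,\mathsf r+O(\hbar^2))$, with $\mathsf r$ acting in the indicated modules. The four first-order terms add up to the action of $\mathsf r$ on $W\otimes W$. This is the action of $\bar{\mathsf r}$, since $I$ acts by zero.

Finally, (12) and (13) use only finitely many shifts, partial transposes, inverses and products. This proves the last assertion, and shows that the series converges. $\Box$

## APPENDIX: IDENTITIES FOR BELAVIN'S MATRIX

Here we prove Lemma 1; compare Refs. 14 and 17. Put $t_\alpha:=T_\alpha\otimes T_\alpha^{-1}$. This tensor is unchanged when $T_\alpha$ is rescaled.

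(a) Conjugation by $P$, or by $h\otimes h$, sends $t_\alpha$ to $t_{-\alpha}$. Also $\varphi_{-\alpha}(-x,-y)=-\varphi_\alpha(x,y)$.

(b) Since $T_\alpha^{-1}T_\beta$ is proportional to $T_{\beta-\alpha}$, we have
$$
(t_\alpha)_{12}(t_\beta)_{23}=(t_\beta)_{13}(t_{\alpha-\beta})_{12}=(t_{\beta-\alpha})_{23}(t_\alpha)_{13}.
$$
So (b) follows term by term from Fay's identity
$$
\phi(a,y)\phi(b,y')=\phi(b,y+y')\phi(a-b,y)+\phi(b-a,y')\phi(a,y+y').
$$

(c) The product is a linear combination of the $t_\beta$. Since $P\rho_{21}=\rho_{12}P$, its polar part at $y=0$ is the scalar $-y^{-2}$. So for $\beta\ne0$ the coefficient of $t_\beta$ is entire in $y$. By (2), its multipliers are roots of unity, not both equal to $1$. Hence it vanishes. The coefficient of $t_0=1$ is
$$
\frac1{n^2}\sum_\alpha\Big(\wp\Big(\frac{x+\alpha_1+\alpha_2\tau}{n}\Big)-\wp(y)\Big)=\wp(x)-\wp(y).
$$

(d) The matrix $h_2t_\alpha h_2$ is proportional to $T_\alpha\otimes T_\alpha$, which commutes with every $t_\beta$. $\Box$

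---

$^1$ R. J. Baxter, *Ann. Phys.* **70**, 193 (1972).

$^2$ A. A. Belavin, *Nucl. Phys. B* **180**, 189 (1981).

$^3$ A. A. Belavin and V. G. Drinfeld, *Funct. Anal. Appl.* **16**, 159 (1982).

$^4$ D. A. Leites and V. V. Serganova, *Theoret. Math. Phys.* **58**, 16 (1984).

$^5$ J. H. H. Perk and C. L. Schultz, *Phys. Lett. A* **84**, 407 (1981).

$^6$ M. Okado, *Lett. Math. Phys.* **22**, 39 (1991).

$^7$ Y.-Z. Zhang and M. D. Gould, *J. Math. Phys.* **40**, 5264 (1999).

$^8$ *Elliptic solutions to the classical and quantum Yang–Baxter equations on $\mathbb C^{2|2}$*, arXiv:2612.10169.

$^9$ M. Matushko and A. Zotov, arXiv:2312.04525.

$^{10}$ M. Nazarov, *Commun. Math. Phys.* **208**, 195 (1999).

$^{11}$ H. Chen and N. Guay, *Math. Z.* **272**, 317 (2012).

$^{12}$ H. Yamane, *A central extension of $U_q{\rm sl}(2|2)^{(1)}$ and $R$-matrices with a new parameter*, arXiv preprint (April 2003).

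$^{13}$ Y. Shibukawa and K. Ueno, *Lett. Math. Phys.* **25**, 239 (1992).

$^{14}$ A. Polishchuk, *Adv. Math.* **168**, 56 (2002).

$^{15}$ S. Fomin and A. N. Kirillov, in *Advances in Geometry*, Progr. Math. **172** (Birkhäuser, Boston, 1999), p. 147.

$^{16}$ A. Levin, M. Olshanetsky, A. Smirnov and A. Zotov, *J. Phys. A* **46**, 035201 (2013).

$^{17}$ I. Sechin and A. Zotov, *Russian Math. Surveys* **74**, 767 (2019).

$^{18}$ A. Joyal and R. Street, *J. Pure Appl. Algebra* **71**, 43 (1991).
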